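# Gravitational Yang-Lee Model at Minimal Points

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the scaling Yang-Lee model on a fluctuating sphere in the presence of conformal spectator matter. Its fixed area partition function has been known exactly at $b^2=2/5$ and conjecturally at $b^2=3/10$. We find it to all orders at $b^2=3/10$, $5/12$ and $7/30$, the remaining points where the total matter is a minimal model. The last two solutions are new. All three follow from the string equations of types $D_6$, $E_6$ and $E_8$. The first two are also derived directly in Liouville field theory, from a Ward identity which determines every order from the third. We obtain the exact vacuum energies and confirm the expected infrared exponents. At $b^2=3/10$ and $7/30$ we show that all zeros of the partition function are real.

## 1. Introduction

Liouville gravity gives a perturbative definition of any relevant perturbation of a conformal theory on a fluctuating surface, but the integrals over moduli can seldom be done. In ref. [1] Al. Zamolodchikov studied this problem for the Yang-Lee model, adding spectator matter to make the Liouville parameter $b$ variable. He reconstructed the spherical partition function approximately from three orders of perturbation theory and an assumption about its zeros. An exact answer was available only at $b^2=2/5$, from the one-matrix model [3].

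In ref. [2] the fourth order was integrated numerically and an exact expression was conjectured at $b^2=3/10$. There the spectator is a second Yang-Lee model and the total matter is a $D$-series minimal model. More recently, four-point amplitudes of $D$- and $E$-series minimal gravity have been computed numerically [4], and some of the former have been matched with the $D$-type integrable hierarchy [5]. We know of no derivation of the conjecture of [2], and of no other exact solution in this family.

Here we solve the model at $b^2=3/10$, $5/12$ and $7/30$, by two methods.

The first (sects. 4–6) applies at all three points. It assumes the usual correspondence between minimal gravity and the string equation, the counterpart of the matrix model identification used in [1]. Given this assumption, the calculation is exact algebra.

The second (sect. 7) applies at $b^2=3/10$ and $5/12$ and assumes no dual description. It works with the Liouville integrals under the customary rules of string perturbation theory, so it is a physical derivation rather than a rigorous proof. The underlying structure is the ground ring [6], whose use for correlation numbers was developed in [7, 8]. The quadratic boundary term which we need is of the kind recently identified by Artemev in the complex Liouville string [9].

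## 2. Spherical partition function

We keep the notation of [1]. The interaction is $\mu e^{2b\phi}+\frac{i\lambda}{2\pi}\varphi e^{2g\phi}$, where $g(Q-g)=6/5$, $Q=b+b^{-1}$ and $\rho=b/g$. The fixed area transform of the partition function $Z(\mu,\lambda)$ replaces $\mu^{-x}$ by $A^x/\Gamma(x)$ and removes polynomials in $\mu$. It defines the scaling function

$$
z(h)=\frac{Z_A(\lambda)}{Z_A(0)}=\sum_{n\ge0}z_n(-h)^n,\qquad h=\lambda(A/\pi)^{1/\rho}. \tag{1}
$$

One has $z_1=0$, $z_3>0$ and, with $\gamma(x)=\Gamma(x)/\Gamma(1-x)$,

$$
z_2=-\frac{\gamma^{1-2g/b}(b^2)\,\Gamma(b^{-2}-1)\,\gamma(2gb-b^2)}{8\,\Gamma(1+b^{-2}-2g/b)}. \tag{2}
$$

The expected behavior at $h\to+\infty$ is

$$
\log|z(h)|=\pi f_0h^\rho+\rho\left(\frac Qb-\frac{Q'}{b'}\right)\log h+O(1). \tag{3}
$$

Here $f_0$ measures the vacuum energy, and $b'$, $Q'$ refer to gravity coupled to the spectator alone.

Rescaling $Z$, $\mu$ or $\lambda$ can only rescale $h$. We therefore use convenient units, and at the end fix the scale of $h$ by (2) and its sign by $z_3>0$. The first quantity independent of the units is

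$$
\Theta=\left.\frac{Z_{\lambda\lambda\lambda}^2\,Z_{\mu\mu\mu}}{Z_{\lambda\lambda\mu}^3}\right|_{\lambda=0}, \tag{4}
$$

where subscripts denote derivatives.

## 3. Minimal points

Exactly three products of two nontrivial minimal models are again minimal models $\mathcal M_{p/q}$, and each contains a Yang-Lee factor [10]. They give the following points $b^2=p/q$.

| Spectator | $b^2$ | Type | $s$ | $\rho$ | $Q/b$ | $Q'/b'$ |
|---|---|---|---|---|---|---|
| $\mathcal M_{2/5}$ | $3/10$ | $D_6$ | 5 | $3/4$ | $13/3$ | $7/2$ |
| $\mathcal M_{2/7}$ | $7/30$ | $E_8$ | 19 | $7/9$ | $37/7$ | $9/2$ |
| $\mathcal M_{3/4}$ | $5/12$ | $E_6$ | 1 | $5/8$ | $17/5$ | $7/3$ |

We give the label $m>0$ to a matter field of dimension $(m^2-(q-p)^2)/4pq$. Its dressing is $e^{2a\phi}$ with $2a\sqrt{pq}=p+q-m$, and we call this number the *weight* of the operator and of its coupling. The identity has label $q-p$, and the label of $\varphi$ is the number $s$ in the table. Thus $\mu$, $\lambda$ and $Z$ have weights $2p$, $p+q-s$ and $2(p+q)$.

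Our result at $b^2=3/10$ and $7/30$ is

$$
z(h)=\Gamma(-\nu)\sum_{n=0}^\infty\frac{(lh)^n}{n!\,\Gamma((n-1)\nu)},\qquad f_0=\frac{1+\nu}{\pi\nu}(\nu l)^\rho, \tag{5}
$$

with $\nu=1/3$ and $\nu=2/7$ respectively. The known solution at $b^2=2/5$ has the same form with $\nu=1/2$. At $b^2=5/12$ we find

$$
z(h)=\frac{\Gamma(-2/5)}2\sum_{n=0}^\infty\frac{(lh)^n}{n!\,\Gamma\!\left(\frac{3n-2}5\right)}\;{}_2F_1\!\left(n-2,\,3-n;\,\tfrac{3n-2}5;\,\tfrac1{10}\right),\qquad f_0=\frac6\pi\left(\frac{2l}{15}\right)^{5/8}. \tag{6}
$$

The scale $l>0$ follows from (2). In the order of the table,

$$
l^2=\frac{\gamma^2(\frac13)}{18\,\gamma^{5/3}(\frac3{10})},\qquad
l^2=\frac{12\,\gamma^2(\frac27)\,\gamma(\frac{11}{30})}{245\,\gamma^{11/7}(\frac7{30})},\qquad
l^2=\frac{2\,\gamma(\frac25)\,\gamma(\frac{11}{12})}{25\,\gamma(\frac15)\,\gamma^{11/5}(\frac5{12})}. \tag{7}
$$

## 4. String equation

Let $F(v)$ be the polynomial Frobenius potential of the Dynkin diagram [11]. The Coxeter number is $q$ and the flat coordinates $v^m$ are labeled by the exponents $m$. The weight of $v^m$ is $q+1-m$ and that of $F$ is $2q+2$. Denoting derivatives by subscripts, we have $F_{1mn}=\delta_{m+n,q}$. We write $u=v^{q-1}$.

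In our three cases $p$ is an exponent. The genus zero string equation [12, 13] and the partition function then take the form

$$
F_{pm}(v)=t_{q-m},\qquad \frac{\partial^2Z}{\partial t_m\partial t_n}=F_{mn}(v). \tag{8}
$$

The correspondence which we assume says that this $Z$ is the Liouville partition function, up to normalizations and polynomial terms. The dictionary is as follows.

- The couplings are $t_{q-p}=\mu$ and $t_s=\lambda$.
- At $\lambda=0$ the solution lies on the line where only $u$ is nonzero.
- Other times may be polynomials in $\mu,\lambda$ of the proper weight, fixed by the conformal selection rules [14].

Inspection of the weights leaves only one undetermined resonance, $t_1=c\lambda^2$ for $E_8$. The operator with label 1 contains a nontrivial spectator field there, so $c$ must make $\partial Z/\partial t_1$ vanish.

We need one published property of $F$. Let $\psi^m_i$ be the orthonormal eigenvectors of the adjacency matrix of the diagram, with eigenvalues $2\cos(\pi m/q)$. Put

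$$
\phi_m(i)=\psi^m_i/\psi^1_i,\qquad \langle f\rangle=\sum_i(\psi_i^1)^2f(i),
$$

choosing the signs so that $\phi_{q-1}\phi_m=\phi_{q-m}$. On the $u$-line the Frobenius algebra is the Pasquier algebra of these functions [15]. That is, in suitably normalized flat coordinates,

$$
F_{mnj}=\langle\phi_m\phi_n\phi_{q-j}\rangle\,u^{(m+n+j-q-1)/2}.
$$

Integrating, we have

$$
F_{mn}=\delta_{mn}\frac{u^m}m+\langle\phi_m\phi_n\chi\rangle+O(\chi^2),\qquad \chi=\sum_{j\ne q-1}v^j\phi_{q-j}, \tag{9}
$$

where the powers of $u$ are restored by weight. The products which we use are listed in appendix A.

At $\lambda=0$ the Jacobian of (8) is multiplication by $\phi_p$, which vanishes at no node. The solution is therefore unique as a series in $\lambda$, and it suffices to exhibit one.

## 5. Points $b^2=3/10$ and $b^2=7/30$

**1. The $D_6$ point.** The exponent 5 is double. Let $\phi_5$ and $\phi_{5'}$ correspond to the perturbed and the spectator Yang-Lee fields. Take $\chi=\sqrt2\,\omega\phi_{5'}+v^1\phi_9$.

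For $m\le7$ the weight of $F_{3m}$ is less than 12, so the linear approximation (9) is exact. By (A.1) the equations with $m=1,5'$ hold identically, and those with $m=3,5,7$ give

$$
\mu=\frac{u^3}3+\omega,\qquad \lambda=\sqrt2\,\omega u,\qquad v^1=-\omega u^2. \tag{10}
$$

The last equation, $F_{39}=0$, holds as well. Its linear term vanishes by (A.1), and its quadratic term is proportional to $\partial_uF_{35'5'}=0$.

Next, $Z_{\lambda\lambda}=F_{55}=u^5/5-\omega u^2$. At fixed $\lambda$ one has $\partial_\mu=(u\partial_u-\omega\partial_\omega)/(u^3-\omega)$. The third derivatives are then

$$
Z_{\lambda\lambda\lambda}=-\sqrt2\,u,\quad Z_{\lambda\lambda\mu}=u^2,\quad Z_{\lambda\mu\mu}=2\sqrt2\,\omega,\quad Z_{\mu\mu\mu}=u^4+4\omega u. \tag{11}
$$

The last two are obtained by integration in $\lambda$. We used $Z_{\mu\mu}=u^7/7$ at $\lambda=0$, and chose the polynomial term $\lambda\mu^3$ so that the one-point function vanishes. In particular $\Theta=2$.

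**2. The $E_8$ point.** Take

$$
\chi=\omega\chi_0+v^1\phi_{29},\qquad \chi_0=\sqrt3\,\phi_{13}-\sqrt{\tfrac35}\,\phi_{17}-\tfrac2{\sqrt5}\,\phi_{19},
$$

where $\omega$ has weight 14. From (A.2),

$$
\phi_7\chi_0=\phi_7+k\phi_{11}-\tfrac3{\sqrt5}\,\phi_{23},\qquad k^2=\tfrac{12}5. \tag{12}
$$

For $m\le19$ the weight of $F_{7m}$ is less than 28, so (9) is exact. The equations with $m=1,13,17,19$ hold by (12), and those with $m=7,11$ give

$$
\mu=\frac{u^7}7+\omega,\qquad \lambda=k\,\omega u^2. \tag{13}
$$

The equation with $m=23$ determines $v^1$ as a polynomial in $u,\omega$.

Finally, $F_{7,29}$ has weight 36, does not depend on $v^1$, and has no linear term by (12). It is therefore a multiple of $\omega^2u^4$, so the last equation holds with $t_1=c\lambda^2$ for some $c$.

This is the required value of $c$. Indeed $\partial_\mu\partial_{t_1}Z=F_{1,23}=v^7=0$, so $\partial_{t_1}Z$ is a power series in $\lambda$ alone. Its weight 38 is not a multiple of 18, so it vanishes. Changing $c$ by $\delta c$ would add the non-polynomial term $\delta c\,\lambda^2u$ to it.

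By (8) the second derivatives of $Z$ are polynomials in $u,\omega$. The resonance affects them only at order $\omega^2$. Their constant and linear terms follow from (9), (12) and (A.2):

$$
\begin{aligned}
Z_{\mu\mu}&=u^{23}/23+\omega u^{16}+a_2\omega^2u^9+a_3\omega^3u^2,\\
Z_{\lambda\mu}&=k\,(\omega u^{14}+b_2\omega^2u^7+b_3\omega^3),\\
Z_{\lambda\lambda}&=u^{19}/19-\omega u^{12}+c_2\omega^2u^5 .
\end{aligned}
$$

The five remaining coefficients are fixed by the integrability conditions

$$
d\mu\wedge dZ_{\mu X}+d\lambda\wedge dZ_{\lambda X}=0,\qquad X=\mu,\lambda .
$$

For $f=\omega^ju^n$ we have, in units of $du\wedge d\omega$,

$$
d\mu\wedge df=j\omega^{j-1}u^{n+6}-n\omega^ju^{n-1},\qquad d\lambda\wedge df=k(2j-n)\,\omega^ju^{n+1}.
$$

The conditions become

$$
a_2=8+6k^2,\quad a_3=3a_2+k^2b_2,\quad a_3=3k^2b_3,\quad b_2=2,\quad c_2=3b_3-7b_2 .
$$

Hence $a_2=112/5$, $a_3=72$, $b_3=10$ and $c_2=16$. Now $\partial_\mu=(u\partial_u-2\omega\partial_\omega)/(u^7-2\omega)$, and the denominator cancels twice:

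$$
Z_{\lambda\lambda\mu}=u^{12}-8\omega u^5,\qquad Z_{\lambda\lambda\mu\mu}=12u^5. \tag{14}
$$

At $\lambda=0$ we also have $Z_{\mu\mu\mu}=u^{16}$ and $Z_{\lambda\lambda\lambda}=-2u^{10}/k$. Thus $\Theta=4/k^2=5/3$.

**3. The series.** With $\xi=u^p/p$ and a rescaled coupling $\hat\lambda$, both solutions read

$$
\mu=\xi+\hat\lambda\,\xi^{-\nu},\qquad \partial_\lambda^2\partial_\mu^{r-2}Z\propto\xi^{1-\nu}, \tag{15}
$$

where $(\nu,r)=(1/3,3)$ or $(2/7,4)$. Lagrange inversion gives

$$
\xi^{1-\nu}=(1-\nu)\sum_{j\ge0}\frac{(-\hat\lambda)^j}{j!}\,\partial_\mu^{j-1}\mu^{-(j+1)\nu},
$$

with negative powers of $\partial_\mu$ meaning integration. This determines the terms with $n\ge2$ in

$$
Z\propto\sum_{n\ge0}\frac{(-\hat\lambda)^n}{n!}\,\partial_\mu^{n-r-1}\mu^{-(n-1)\nu}. \tag{16}
$$

The term $n=1$ is polynomial. The term $n=0$ is correctly normalized, because (16) gives $\Theta=2$ and $5/3$ in the two cases. The fixed area transform of (16) is the series (5).

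## 6. Point $b^2=5/12$

For $E_6$ let only $u$, $v=v^5$ and $v^1$ be nonzero. Then $F_{51}=v^7=0$, the functions $F_{54}$ and $F_{58}$ vanish because their weights are odd, and $F_{57}=0$ determines $v^1$.

The two remaining equations are $F_{55}=\mu$ and $F_{5,11}=\lambda$. Using (9), (A.3) and $\partial_v\lambda=\partial_u\mu$, we obtain

$$
\mu=\frac{u^5}5+\sqrt2\,uv,\qquad \lambda=u^4v+\frac{v^2}{\sqrt2}, \tag{17}
$$

$$
Z_{\lambda\lambda}=u,\qquad Z_{\lambda\mu}=v,\qquad Z_{\mu\mu}=\frac{u^7}7+\sqrt2\,u^3v. \tag{18}
$$

At $\lambda=0$ the derivatives $Z_{\lambda\lambda\lambda}$, $Z_{\lambda\lambda\mu}$ and $Z_{\mu\mu\mu}$ equal $-\sqrt2u^{-7}$, $u^{-4}$ and $u^2$. Thus $\Theta=2$.

Put $v=\sqrt2\,\sigma u^4$. Then

$$
\tau\equiv\frac{\lambda}{\sqrt2\,(5\mu)^{8/5}}=\frac{\sigma(1+\sigma)}{(1+10\sigma)^{8/5}},\qquad u=\left(\frac{5\mu}{1+10\sigma}\right)^{1/5}. \tag{19}
$$

By Lagrange inversion the coefficient of $(5\mu)^{1/5}\tau^j$ in $u$ is

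$$
-\frac2j\,[\sigma^{j-1}]\,\frac{(1+10\sigma)^{(8j-6)/5}}{(1+\sigma)^{j}}
=-\frac{2\cdot10^{j-1}\,\Gamma\!\left(\frac{8j-1}5\right)}{j!\,\Gamma\!\left(\frac{3j+4}5\right)}\;{}_2F_1\!\left(j,1-j;\tfrac{3j+4}5;\tfrac1{10}\right),
$$

and the right side is valid at $j=0$ too.

The fixed area transform cancels $\Gamma(\frac{8j-1}5)$. Integrating twice in $\lambda$, we get the terms of (6) with $n=j+2$. The hypergeometric factor in (6) equals 0 at $n=1$ and 2 at $n=0$. These are the values required by $z_1=0$ and $\Theta=2$.

## 7. Ward identity

We now set the string equation aside and take $b^2=3/10$ or $5/12$. We expand integrands near a degeneration by the operator product expansion and drop pure power divergences.

Denote $U=\varphi e^{2g\phi}$ and $I=e^{2b\phi}$. Let $\tilde U$ be the dressed field with label $\tilde s=q-s$. At $b^2=3/10$ it is $U$ itself. At $5/12$ it is the dressed product $\varphi\epsilon$, where $\epsilon$ is the Ising energy density. The weights of $I,U,\tilde U$ are $6,8,8$ in the first case and $10,16,6$ in the second.

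The matter contains a scalar field $\Phi$ with label $2q-p$, which is degenerate at level two. At $3/10$ it is $J\bar J$, with $J$ the difference of the two stress tensors. At $5/12$ it is a level one descendant of $\varphi\epsilon$. In both cases the structure constant $C_\Phi$ of $\Phi$ with the matter parts of $U$ and $\tilde U$ is nonzero. The Liouville partner of $\Phi$ is the degenerate field $V=e^{-\phi/b}$, of weight $-q$.

**1. A conserved integral.** Place $U,X,I,\tilde U$ at $0,y,1,\infty$. Here $X=I$ at $3/10$, and $X=I$ or $U$ at $5/12$. Place any number of further operators $U$ at points $x_i$, and $\Phi V$ at $x$.

The Liouville and matter correlation functions $G_L$, $G_M$ satisfy

$$
\Big[\pm b^2\partial_x^2+\sum_j\Big(\frac{\Delta_j}{(x-x_j)^2}+\frac{\partial_j}{x-x_j}\Big)\Big]G_{L,M}=0,
$$

the sum running over all the other points. Multiply the first equation by $G_M$, the second by $G_L$, and add. The two dimensions at each $x_j$ sum to 1, and those at $x$ sum to $-1$. After fixing the projective gauge we obtain

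$$
\partial_x\Big[b^2(G_M\partial_xG_L-G_L\partial_xG_M)-\frac{2x-1}{x(x-1)}G_LG_M\Big]+\partial_y(K_yG_LG_M)+\sum_i\partial_{x_i}(K_{x_i}G_LG_M)=0,
$$

where $K_y=y(y-1)/[x(x-1)(x-y)]$. The same holds for the antiholomorphic variables. Consequently

$$
H(y)=\int|K_y|^2\,G_LG_M\;d^2x\prod_id^2x_i \tag{20}
$$

is independent of $y$, provided there are no boundary terms.

**2. Degenerations.** Near a node with plumbing parameter $w$, each chiral half of the integrand is a sum of powers $w^e$ with

$$
e=\frac{m_M^2-m_L^2}{4pq}+N,\qquad N=0,1,\dots
$$

Here $m_M$ and $m_L$ label the matter and Liouville primaries passing through the node. The normalization is such that $e=0$ would mean a logarithmic divergence in an ordinary amplitude.

The Liouville continuum has imaginary $m_L$, and hence $e>0$. Real $m_L$ come from the discrete terms [16]. They have $m_L=p+q-W>0$, where $W$ is the total weight on one side of the node, including any number of screening charges of weights $2p$ and $2q$.

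One more contribution to $W$ must be allowed for. Integration over the size of an inner cluster produces a pole at $e=0$. If the cluster has matter label $m$, this pole acts like an operator of weight $p+q+m$, which we call *composite*. It is crossed only because $V$ shifts the momentum contour, and only if $m<q$. Poles with $N\ge1$ are never crossed, since $4pq>q^2$.

If one side contains only $x$ and a single operator of label $m$, the degenerate fusion rules give $m_L^2-m_M^2=0$ or $\pm4qm$. For all other nodes we list the terms which can have $e\le0$. They occur only when the side in question contains $x$.

| $b^2$ | Operators accompanying $x$ | $(m_L,m_M)$ |
|---|---|---|
| $3/10$ | $U,I$ | $(9,5)$ |
| | $U,U$ | $(7,5),\ \mathbf{(7,7)}$ |
| | composite | $\mathbf{(5,5)}$ |
| $5/12$ | $\tilde U,I$ | $(13,1)$ |
| | $\tilde U,U$ | $(7,1),\ \mathbf{(7,7)}$ |
| | $\tilde U,I,I$ | $(3,1)$ |
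| | $\tilde U$, composite | $(5,1)$ |
| | composite | $\mathbf{(11,11)},\ \mathbf{(1,1)}$ |

The list is read off from the weights and three facts about the matter. At $3/10$ one always has $m_M\ge5$, and $m_M=17$ if only identities accompany $\Phi$. At $5/12$ one has $m_M\ge11$ whenever $\epsilon$ passes through the node.

No difference $m_L^2-m_M^2$ in the table is a positive multiple of $4pq$. Neither is $4qm$, because $p$ divides none of the external labels. Apart from the fusion of $x$ with a single operator, $e=0$ thus occurs only in the boldface entries.

At fixed $y$, one side of any node contains at most one of the four fixed points. There are two cases.

- If this side contains $x$, power counting with the kernel and the measure in (20) raises $e$ by 1 or 2. A zero exponent is then impossible.
- Otherwise $x$ accompanies at least three fixed points, so only a composite could give $e=0$. But a composite containing three fixed points has its own exponent raised as in the first case, and its pole is not crossed.

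Thus (20) has only power divergences, and there are no boundary terms. We may equate the constant terms of $H$ at $y\to0$ and at $y\to1$. Only the boldface entries contribute to them.

**3. The constant terms.** The entries $(7,7)$ describe the collision of $x$ with $U$ and $\tilde U$, which produces $I$. The Liouville factor is then a free field correlator, and the coefficient is

$$
C_\Phi\int d^2x\,|x|^{-2s/p}|1-x|^{-2\tilde s/p}=\pi C_\Phi B,\qquad B=\gamma\!\left(1-\tfrac sp\right)\gamma\!\left(1-\tfrac{\tilde s}p\right)\gamma\!\left(\tfrac qp-1\right). \tag{21}
$$

The composite entries describe $x$ lying inside the neck, say $|y|\ll|x|\ll1$. Put $T_1=\log|x/y|^2$, $T_2=-\log|x|^2$ and $T=T_1+T_2$. The Liouville momentum $P$ is shifted at $x$ by $i\eta$, with $\eta=1/2b$. The matter momenta on the two sides are $\alpha=s/2\sqrt{pq}$ and $\tilde\alpha=\tilde s/2\sqrt{pq}$, so that $\alpha+\tilde\alpha=\eta$. Hence

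$$
\int dP\;e^{-T_1(P^2+\alpha^2)-T_2((P+i\eta)^2+\tilde\alpha^2)}=\sqrt{\frac\pi T}\;e^{-(\alpha T_1-\tilde\alpha T_2)^2/T}.
$$

As $T\to\infty$ the integral over $T_1$ tends to $\pi/\eta$. It is concentrated at $P=-i\alpha$, where the two halves of the surface carry the physical operators $U$ and $\tilde U$. We include the measure $dP/4\pi$, the two directions of the shift, and $d^2x/|x|^2=\pi\,dT_1$. The product of the two amplitudes then has the coefficient $\pi bC_\Phi$.

Summing over the integrated insertions, we arrive at

$$
b\,\langle XUU\rangle\langle I\tilde U\tilde U\rangle=b\,\langle XIU\rangle\langle U\tilde U\tilde U\rangle+B\,\langle XII\rangle, \tag{22}
$$

where the brackets now denote unnormalized correlation numbers of the *perturbed* theory.

There is a direct check of the constants. For an exponential with label $m$ the three-point function [16] reduces to

$$
C_L(a,a,b)=\frac{(\pi\mu\gamma(b^2))^{m/p}}{\pi\mu b}\,\gamma\!\left(1-\tfrac mq\right)\gamma\!\left(1-\tfrac mp\right).
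$$

At $\lambda=0$ and $X=I$, eq. (22) states that $b\,C_L(g,g,b)\,C_L(\tilde g,\tilde g,b)=B\,C_L(b,b,b)$, where $\tilde g$ is the dressing parameter of $\tilde U$. This is true, because $s+\tilde s=q$ and $\gamma(x)\gamma(1-x)=1$.

Insertions of $U$ and $I$ are derivatives in $\lambda$ and $\mu$. With $Y=\langle\tilde U\tilde U\rangle$, eq. (22) becomes

$$
Z_{X\lambda\lambda}Y_\mu-Z_{X\lambda\mu}Y_\lambda=C\,Z_{X\mu\mu}, \tag{23}
$$

with a constant $C\neq0$. At $3/10$ we have $X=\mu$ and $Y=Z_{\lambda\lambda}$. At $5/12$ both $X=\lambda$ and $X=\mu$ are allowed.

**4. Solution.** Let $Z_n$ and $Y_n$ be the coefficients of $\lambda^n/n!$ at $\mu=1$. Their dependence on $\mu$ is fixed by weight, and $Z_1=0$.

At $3/10$ the order $\lambda^0$ of (23) fixes $C$. For $n\ge1$, the coefficient of $\lambda^{n+1}/(n+1)!$ contains the new unknown $Z_{n+3}$ with the nonzero factor $-\frac{50}9nZ_2$.

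At $5/12$ the order $\lambda^0$ fixes $Y_0/C\neq0$ and $Y_1/C$. For $n\ge1$ take the order $\lambda^n$ of the equation with $X=\lambda$, and the order $\lambda^{n+1}$ of that with $X=\mu$. The new unknowns $x_1=11Y_0Z_{n+3}$ and $x_2=Z_2Y_{n+1}$ enter through

$$
x_1-x_2\qquad\text{and}\qquad(7-4n)\,x_2-(7+8n)\,x_1 .
$$

The determinant is $-12n\ne0$.

In both cases, therefore, $Z$ is determined by $Z_0,Z_2,Z_3$. Up to units it is determined by $\Theta$ alone, and the Liouville three-point function gives $\Theta=2$ at both points (appendix B).

It remains to substitute. The functions (11) satisfy (23) with $C=1$, since $u^4+4\omega u$ stands on both sides. For (17) and (18), write (23) as $dZ_{X\lambda}\wedge dY=d\lambda\wedge dZ_{X\mu}$ and take $Y=u^{11}/11+2u^3v^2$. In units of $du\wedge dv$, both sides equal $4u^3v$ for $X=\lambda$ and $-u^{10}-6u^2v^2$ for $X=\mu$.

Both solutions have $\Theta=2$. Hence (5) at $b^2=3/10$ and (6) at $b^2=5/12$ are the sums of the Liouville perturbation series.

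## 8. Criticality

By Stirling's formula the series (16) converges for

$$
|\mu|>\mu_c=(1+\nu^{-1})(\nu\hat\lambda)^\rho .
$$

At $\mu=\mu_c$ the derivative $d\mu/d\xi$ has a simple zero. By (15) the singular part of $Z$ is therefore proportional to $(\mu-\mu_c)^{r+1/2}$.

At $b^2=5/12$, eq. (19) gives

$$
\frac{d\log\tau}{d\sigma}=\frac{(1-2\sigma)^2}{\sigma(1+\sigma)(1+10\sigma)}.
$$

The rational function $\tau^5$ thus has a single finite nonzero critical value, attained at $\sigma=1/2$. It follows that the series converges for $|\tau|<\tau_c=\frac34\,6^{-8/5}$. The double zero produces a cube root singularity of $u=Z_{\lambda\lambda}$ at $\tau_c$, so the singular part of $Z$ is proportional to $(\mu-\mu_c)^{7/3}$.

In each case $z(h)$ is entire of order $\rho$. The point $\mu_c$ is the rightmost singularity in the fixed area transform and governs large $A$. In the units of (5) and (6),

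$$
\hat\lambda A^{1/\rho}=lh,\qquad \tau=\tfrac1{10}\,lh\,(\mu A)^{-8/5}.
$$

This gives (3) with the stated values of $f_0$.

The three singular exponents are $7/2$, $9/2$ and $7/3$. They coincide with the values of $Q'/b'$ in sect. 3, that is, with gravity coupled to $\mathcal M_{2/5}$, $\mathcal M_{2/7}$ and the Ising model. Since the infrared behavior was not used in the derivation, this is a check sensitive to all orders.

The numerical method of [1] assumes that all zeros of $z(h)$ are real and exactly one is positive. For (5) this can be proved. With $x=lh$,

$$
z=\nu\,\Gamma(-\nu)\,(x\partial_x-1)f(x),\qquad f(x)=\sum_{n\ge0}\frac{x^n}{n!\,\Gamma(\nu n+1-\nu)}.
$$

Laguerre's theorem [17] states that $\sum\beta(n)x^n/n!$ has only real zeros if $\beta$ is a real entire function of genus at most one with only negative zeros. It applies to $\beta(n)=1/\Gamma(\nu n+1-\nu)$. Since $f$ has positive coefficients and order less than one, $f=f(0)\prod_j(1+x/x_j)$ with all $x_j>0$.

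A zero of $z$ is either a zero of $f$ or a solution of

$$
\sum_j\frac{x}{x+x_j}=1 .
$$

The imaginary part of each term has the sign of $\operatorname{Im}x$, so all solutions are real. For $x>0$ the sum increases from 0 to $\infty$, so exactly one solution is positive.

## 9. Numerics

The closed formulas give the following values.

| $b^2$ | $l$ | $z_2$ | $z_3$ | $z_4$ | $f_0$ |
|---|---|---|---|---|---|
| $7/30$ | $0.28377$ | $-5.7098\cdot10^{-2}$ | $1.0912\cdot10^{-2}$ | $-1.0911\cdot10^{-3}$ | $0.202966$ |
| $3/10$ | $0.23254$ | $-4.1000\cdot10^{-2}$ | $6.2873\cdot10^{-3}$ | $-4.9495\cdot10^{-4}$ | $0.187044$ |
| $5/12$ | $0.036612$ | $-1.0716\cdot10^{-3}$ | $1.7161\cdot10^{-5}$ | $-1.2543\cdot10^{-7}$ | $0.068605$ |

At $3/10$ these agree with the values quoted in [2] for the conjectured solution, $z_4=-4.94949\cdot10^{-4}$ and $f_0=0.1870437$. They also agree with the numerical four-point integral of that paper.

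At $7/30$ we have two checks besides the infrared exponent. First, appendix B gives $\Theta=5/3$ exactly, so the third order coincides with the Liouville one. Second, eq. (5) predicts

$$
\frac{z_2z_4}{z_3^2}=\frac{3\,\Gamma^2(4/7)}{4\,\Gamma(2/7)\,\Gamma(6/7)}=0.52320 .
$$

The integrals tabulated in [2] give $0.53092$, $0.52673$, $0.52115$ and $0.51335$ for this ratio at $b^2=0.15$, $0.20$, $0.25$ and $0.30$. Their cubic interpolation to $b^2=7/30$ is $0.52321$.

## 10. Discussion

Together with $b^2=2/5$, the solutions above cover every point where the Yang-Lee model and a minimal spectator combine into a minimal model. At two of the new points the Liouville series can be summed without a dual description. The point $5/12$ also supplies an exact vacuum energy very close to the end $b_c^2=0.4202\ldots$ of the family.

At $b^2=3/10$, eq. (23) is the associativity equation of a three-dimensional Frobenius manifold. Our solution (11) is the algebraic potential associated with the great icosahedron [18], which thereby acquires a meaning in two-dimensional gravity.

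Three things are left open. At $b^2=7/30$ our result rests on the string equation, because the analogue of (22) involves further correlation numbers of spectator fields and does not close in the same way. At $b^2=5/12$ we have not proved that the zeros are real. For generic $b$, the method of [1, 2] remains the only one available.

## A. Pasquier algebras

Take the first component of each eigenvector positive, and put $\theta=\pi m/q$. Then $\phi_1=1$ and $\langle\phi_m\phi_n\rangle=\delta_{mn}$.

For $D_6$ the eigenvectors are proportional to

$$
(\sin\theta,\dots,\sin4\theta,\tfrac12\sin5\theta,\tfrac12\sin5\theta),
$$

together with $(0,0,0,0,1,-1)$ at $m=5$. Let $\phi_5,\phi_{5'}$ be the normalized sum and difference of the two functions with $m=5$. They are exchanged by the symmetry of the diagram and obey the selection rule $\langle\phi_5\phi_5\phi_{5'}\rangle=0$, which identifies them with the two Yang-Lee fields. One finds

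$$
\phi_3\phi_{5'}=\phi_5+\tfrac1{\sqrt2}(\phi_3+\phi_7),\qquad \phi_5^2=1+\sqrt2\,\phi_5+\phi_9. \tag{A.1}
$$

For $E_8$ the eigenvectors are proportional to

$$
\Big(\sin\theta,\dots,\sin5\theta,\ \frac{\sin5\theta\sin2\theta}{\sin3\theta},\ \frac{\sin5\theta\sin\theta}{\sin3\theta},\ \frac{\sin5\theta\sin\theta}{\sin2\theta}\Big),
$$

and

$$
\begin{aligned}
\phi_7\phi_{11}&=\phi_7+\tfrac{\sqrt5}2\phi_{13}+\tfrac12\phi_{17},\\
\phi_7\phi_{13}&=\tfrac1{\sqrt3}\phi_7+\tfrac{\sqrt5}2\phi_{11}+\tfrac12\sqrt{\tfrac53}\,\phi_{13}+\tfrac{\sqrt3}2\phi_{17}+\tfrac12\phi_{19},\\
\phi_{11}^2&=1+\tfrac32\phi_{11}+\tfrac{\sqrt5}2\phi_{19}.
\end{aligned} \tag{A.2}
$$

The products $\phi_7\phi_{17}$ and $\phi_7\phi_{19}$ follow on multiplication by $\phi_{29}$.

For $E_6$ and odd $m$ the eigenvectors are proportional to

$$
\Big(\sin\theta,\ \sin2\theta,\ \sin3\theta,\ \sin2\theta,\ \sin\theta,\ \frac{\sin3\theta}{2\cos\theta}\Big),
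$$

and

$$
\phi_5^2=\phi_7^2=1+\sqrt2\,\phi_7. \tag{A.3}
$$

## B. Three-point invariant

The Yang-Lee structure constant is $i\kappa$, with $\kappa^2=\gamma^3(1/5)/(25\gamma(3/5))$. Inserting the Liouville three-point function [16] in (4) gives $\Theta=-\kappa^2R$, where

$$
R=\frac{C_L^2(g,g,g)\,C_L(b,b,b)}{C_L^3(g,g,b)}=\frac{\Upsilon^3(b)\,\Upsilon^3(2g-b)\,\Upsilon^3(2g-b^{-1})}{\Upsilon(2b-b^{-1})\,\Upsilon^2(3g-Q)\,\Upsilon^6(g)}.
$$

Write $[n]=\Upsilon(n/\sqrt{pq})$. The reflection and shift relations read

$$
[n]=[p+q-n],\qquad [n+p]=\gamma(n/q)\,b^{1-2n/q}\,[n],\qquad [n+q]=\gamma(n/p)\,b^{2n/p-1}\,[n].
$$

They reduce $R$ to little $\gamma$-functions:

$$
R_{3/10}=\frac{[3]^3[5]^3[-2]^3}{[-4][-1]^2[4]^6}=-\frac{400\,\gamma^6(\frac15)}{\gamma^3(\frac3{10})\,\gamma^2(\frac35)\,\gamma^6(\frac1{10})},
$$

$$
R_{5/12}=\frac{[5]^3[11]^3[4]^3}{[-2][7]^2[8]^6}=-\frac{25\,\gamma(\frac35)\,\gamma^3(\frac1{12})}{4\,\gamma^3(\frac15)\,\gamma^3(\frac5{12})\,\gamma^6(\frac13)},
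$$

$$
R_{7/30}=\frac{[7]^3[11]^3[-12]^3}{[-16][-10]^2[9]^6}=-\frac{625\,\gamma_4^2\gamma_5^4\gamma_9^2\gamma_{12}^4}{\gamma_2^4\gamma_3^2\gamma_7^3\gamma_{10}^2\gamma_{11}\gamma_{14}^2},
$$

where $\gamma_j=\gamma(j/30)$. Now use the multiplication formula

$$
\prod_{j=0}^{n-1}\gamma(x+j/n)=n^{1-2nx}\gamma(nx).
$$

The case $n=2$ turns each of the first two expressions into $-50\gamma(3/5)/\gamma^3(1/5)$, so $\Theta=2$ at both points.

It turns the third into $-625\,\gamma_4\gamma_{10}^6/(\gamma_2^4\gamma_8^2\gamma_{14}^5)$. The cases $n=5$ and $n=3$ give

$$
\gamma_{10}^2=5^{-1/3}\,\frac{\gamma_2\gamma_8\gamma_{14}}{\gamma_4},\qquad \frac{\gamma_2}{\gamma_8}=3^{3/5}\,\frac{\gamma_6}{\gamma_{12}},\qquad \gamma_4\gamma_{14}=3^{1/5}\,\gamma_6\gamma_{12}.
$$

Hence $R_{7/30}=-\frac{125}3\gamma(3/5)/\gamma^3(1/5)$ and $\Theta=5/3$.

## References

1. Al. Zamolodchikov, *Perturbed conformal field theory on fluctuating sphere*, hep-th/0508044.
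2. Al. Zamolodchikov, *Gravitational Yang-Lee model. Four point function*, hep-th/0604158.
3. M. Staudacher, Nucl. Phys. B336 (1990) 349.
4. V. Rodriguez, M. Usatyuk and Z.-Y. Wang, *ADE minimal strings and multi-matrix duals*, arXiv:2511.21851.
5. W. Ahmed and J. Naskar, *Resolvent reconstruction of minimal strings beyond KdV II: D series models*, arXiv:2611.32150.
6. E. Witten, Nucl. Phys. B373 (1992) 187.
7. A. Belavin and Al. Zamolodchikov, JETP Lett. 82 (2005) 7.
8. I. Kostov and V. Petkova, *Non-rational 2D quantum gravity: I. World sheet CFT*, hep-th/0512346.
9. A. Artemev, *Higher-point amplitudes and recursion relations from the worldsheet in complex Liouville string*, arXiv:2611.21091.
10. T. Quella, I. Runkel and G. Watts, *Reflection and transmission for conformal defects*, hep-th/0611296.
11. B. Dubrovin, *Geometry of 2D topological field theories*, Lect. Notes Math. 1620 (1996) 120.
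12. P. Di Francesco and D. Kutasov, Nucl. Phys. B342 (1990) 589.
13. A. Belavin, B. Dubrovin and B. Mukhametzhanov, *Minimal Liouville gravity correlation numbers from Douglas string equation*, arXiv:1310.5659.
14. G. Moore, N. Seiberg and M. Staudacher, Nucl. Phys. B362 (1991) 665.
15. P. Di Francesco, F. Lesage and J.-B. Zuber, Nucl. Phys. B408 (1993) 600; J.-B. Zuber, *On Dubrovin topological field theories*, Mod. Phys. Lett. A9 (1994) 749.
16. H. Dorn and H.-J. Otto, Nucl. Phys. B429 (1994) 375; A. Zamolodchikov and Al. Zamolodchikov, Nucl. Phys. B477 (1996) 577.
17. B. Ya. Levin, *Distribution of Zeros of Entire Functions*, AMS, 1964, ch. VIII.
18. B. Dubrovin and M. Mazzocco, Invent. Math. 141 (2000) 55; M. Kato, T. Mano and J. Sekiguchi, *Flat structure on the space of isomonodromic deformations*, arXiv:1511.01608.
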